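\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Trace kernels and a boundary Harnack inequality]{A quantitative kernel theorem for traces via a boundary Harnack inequality in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an arbitrary closed subset of $\R^n$. We prove a sharp, dimension-free inequality of boundary Harnack type for solutions of $(1-\Delta)u=f$ that vanish on $\Gamma$. From it we obtain a quantitative description of the kernel of the trace operator on $H^1(\R^n)$: if the trace of a function has mean zero with respect to the equilibrium measure on each cell of a partition of $\Gamma$ of mesh size $h$, then the function is within $L^2$-distance $O(h^{1/2})$ of its projection onto the kernel, with a constant depending only on $n$. Consequently, piecewise constant Galerkin schemes for sound-soft scattering, based on this measure, converge at the rate $h^{1/2}$ for every compact obstacle, and the scattered fields converge at the rate $h$. No choice of measure improves the exponent $\frac12$, and for other measures convergence can be arbitrarily slow. We also show that solutions of the Dirichlet problem on any open set have $\frac32$ derivatives in the Nikolskii sense, once the singularities of a single function are factored out.

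\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A homogeneous Dirichlet condition on a closed set $\Gamma\subset\R^n$ is expressed by membership of $\wt H^1(\Omega)$, the closure of $C_c^\infty(\Omega)$ in $H^1(\R^n)$, where $\Omega:=\R^n\setminus\Gamma$. This space is the kernel of a trace operator: it consists of all $v\in H^1(\R^n)$ whose quasi continuous representative $\wt v$ vanishes quasi everywhere (q.e.) on $\Gamma$, see \cite[Theorem 9.1.3]{AH96}. In integral equation methods traces are instead tested against a measure $\mu$ on $\Gamma$, and one needs to know that
\begin{equation}\label{E:kernel}
\wt v=0\ \text{ $\mu$-a.e.}\quad\text{implies}\quad v\in\wt H^1(\Omega).
\end{equation}
Hinz, Chandler-Wilde and Hewett \cite{HCH} proved \eqref{E:kernel}, and its analogues in all Bessel potential spaces, under density conditions on $\mu$. They also pointed out that \eqref{E:kernel} is equivalent to the convergence of the Galerkin schemes based on $\mu$; see also \cite{CCHRS}.

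Such a scheme uses only one condition for each cell of a partition $\pi$ of $\Gamma$. Let $P$ be the orthogonal projection of $H^1(\R^n)$ with kernel $\wt H^1(\Omega)$. The accuracy of the scheme is governed by the smallest $\varepsilon$ such that
\begin{equation}\label{E:wish}
\int_E\wt v\,d\mu=0\ \text{ for all $E\in\pi$}\quad\text{implies}\quad \|Pv\|_{L^2(\R^n)}\le\varepsilon\,\|v\|_{H^1(\R^n)}.
\end{equation}
The question behind this paper is whether every closed set carries a measure for which $\varepsilon$ decays like a power of the mesh size $h$, and what the best power is.

Positive results have so far required a good deal of structure. If $\Gamma$ is the boundary of a Lipschitz domain and $\mu$ is the surface measure, then the regularity theory for the single layer operator \cite{Costabel88} gives the order $h^{1/2}$. For fractals, rates were obtained in \cite{CCGHM24,CCCGHM25} for self-similar sets with Hausdorff measure and in \cite{CCHRS} for finite disjoint unions of such sets. These rates depend on the Sobolev regularity of the solution, and hence on the set. We know of no rate for general compact sets.

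We answer the question in Theorem \ref{T:kernel}. For \emph{every} closed set $\Gamma$ and \emph{every} Borel partition of mesh size $h$, the implication \eqref{E:wish} holds with
\[\varepsilon=C_n h^{1/2}\]
if $\mu$ is the equilibrium measure of $\Gamma$. Here $C_n$ depends only on $n$. With this measure, therefore, an arbitrary compact scatterer admits the same rate as a Lipschitz boundary (Corollary \ref{C:Helmholtz}). Theorem \ref{T:optimal} shows that no choice of measure gives a better universal rate. It also shows that under the hypotheses of \cite{HCH} alone there is no rate at all.

The reason is that, on small scales, all solutions of the Dirichlet problem are nearly proportional. Statements of this kind are called boundary Harnack principles. The classical one holds in Lipschitz domains \cite{Ancona78,Dahlberg77,Wu78} and more generally in uniform domains \cite{Aikawa01}, but it fails for sufficiently irregular domains \cite{BassBurdzy91}. Versions in arbitrary open sets are known for nonlocal operators such as the fractional Laplacian \cite{SongWu99,BKK08}. In Theorem \ref{T:main} we prove a version for the Laplacian that needs no hypothesis on the set. If $u_1$ and $u_2$ solve $(1-\Delta)u_i=f_i$ in $\Omega$, vanish on $\Gamma$, and $0\le f_i\le1$, then
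\begin{equation}\label{E:introBH}
\Big|\sqrt{u_1(x)u_2(y)}-\sqrt{u_1(y)u_2(x)}\Big|\le 1-e^{-|x-y|/2},\qquad x,y\in\Omega.
\end{equation}
The bound is attained in every dimension. Corollary \ref{C:local} is a local version for harmonic functions.

Inequality \eqref{E:introBH} also yields a regularity theory on arbitrary open sets. Let $w$ be the solution with right-hand side $1$ and let $u$ be any other solution. Write
\[\nabla u=\frac uw\,\nabla w+b.\]
In Theorem \ref{T:reg} we show that for bounded integrable data the field $b$ is bounded and lies in the Nikolskii--Besov space $B^{1/2}_{2,\infty}(\R^n)$, with absolute constants. This is a counterpart of the $H^{3/2}$-theory of Jerison and Kenig \cite{JK95} and Savar\'e \cite{Savare98} for Lipschitz domains. It implies that finite elements multiplied by $w$ converge at the rate $h^{1/2}$ on every bounded open set (Corollary \ref{C:FEM}). The density of smooth multiples of $w$ is familiar from the homogenization of perforated domains \cite{DalMasoGarroni94}. Finite elements with a weight have a long history on regular domains, see for instance \cite{HRW01}.

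We prove \eqref{E:introBH} by applying a product estimate to the positive and negative parts of $u_1-cu_2$ and optimizing over $c$. Product estimates for subharmonic functions with disjoint supports go back to Beurling \cite{Beurling33} in the plane and to Friedland and Hayman \cite{FH76} in higher dimensions. They underlie the monotonicity formulas of Alt, Caffarelli and Friedman \cite{ACF84} and Caffarelli, Jerison and Kenig \cite{CJK02}. We give a direct proof of the sharp form needed here. It uses doubling of variables in the manner of Ishii and Lions \cite{IshiiLions90}, the analytic form of the reflection coupling \cite{LindvallRogers86}. The passage to \eqref{E:wish} combines local capacity estimates with a stopping argument, which is needed because neither $w$ nor the equilibrium measure is doubling.

Two limitations should be mentioned. Unlike \cite{HCH}, we treat only the space $H^1(\R^n)$, which is the one relevant to acoustic scattering. Moreover, the equilibrium measure is rarely explicit. It is determined by a single coercive problem, independent of the wavenumber and the incident field, and we do not discuss its computation.

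The paper is organized as follows. Section \ref{S:results} contains the notation and the main results, Theorems \ref{T:main} and \ref{T:kernel}. Applications to the Dirichlet problem are given in Section \ref{S:domains}, and applications to Galerkin schemes, with the lower bounds, in Section \ref{S:Galerkin}. Theorem \ref{T:main} is proved in Section \ref{S:twopoint} and Theorem \ref{T:kernel} in Sections \ref{S:cap} and \ref{S:proof}.

The letter $C$ denotes positive constants that depend only on $n$, unless stated otherwise. Balls $B=B(x,r)$ are open, and $\lambda B:=B(x,\lambda r)$. We write $|E|$ for Lebesgue measure, $\fint$ for averages, $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, and $z_\pm:=\max(\pm z,0)$. Functions are real-valued, except in the discussion of scattering.

\section{Notation and the main results}\label{S:results}

Throughout, $n\ge1$, $\Gamma\subset\R^n$ is closed, $\Omega=\R^n\setminus\Gamma$ and $L:=1-\Delta$. We abbreviate $H^s:=H^s(\R^n)$ and use the norm $\|v\|_{H^1}^2=\|v\|_2^2+\|\nabla v\|_2^2$, so that $L:H^1\to H^{-1}$ is unitary. Capacitary notions refer to $H^1$.

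We use the following standard facts, see \cite[Theorem 9.1.3]{AH96} and \cite[Sections 2.1 and 2.2]{FOT11}. Let $D$ be open. A function $v\in H^1$ belongs to $H^1_0(D)$, regarded as a subspace of $H^1$, if and only if $\wt v=0$ q.e.\ outside $D$. An inequality between quasi continuous functions that holds a.e.\ in $D$ holds q.e.\ in $D$. A nonnegative $\sigma\in H^{-1}(D)$ is a Radon measure that charges no set of zero capacity, and $\langle\sigma,v\rangle=\int\wt v\,d\sigma$ for $v\in H^1_0(D)$. Every measure $\nu$ with $|\nu|\le\sigma$ then also belongs to $H^{-1}(D)$.

For $f\in L^2(\R^n)$ let $Rf\in\wt H^1(\Omega)$ be the solution of $LRf=f$ in $\Omega$. Then
\[Rf(x)=\int G_\Omega(x,\xi)f(\xi)\,d\xi,\qquad 0\le G_\Omega(x,\xi)\le G(x-\xi).\]
Here $G_\Omega$ is the Green function of $L$ in $\Omega$, extended by zero, and $G$ is the fundamental solution of $L$ with integral one. The formula defines $R$ as a positive contraction on $L^1(\R^n)$ and on $L^\infty(\R^n)$. For bounded $f$, truncation and the Caccioppoli inequality show that $Rf$ belongs to $H^1_{\rm loc}(\R^n)$, vanishes q.e.\ on $\Gamma$ and solves $LRf=f$ in $\Omega$. In particular $Rf\in C^1(\Omega)$. We set
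\[w:=R1,\]
so that $0<w\le1$ in $\Omega$ and $w=0$ on $\Gamma$. We will often use the following well-known form of Kato's inequality.

\begin{lemma}\label{L:Kato}
Let $D$ be open and $F\in L^2_{\rm loc}(D)$. Suppose that $z\in H^1_{\rm loc}(D)$ vanishes q.e.\ on $\Gamma\cap D$ and that $-\Delta z=F$ in $D\setminus\Gamma$. Then $-\Delta z_+\le F\one_{\{z>0\}}$ in $D$, in the sense of distributions.
\end{lemma}

\begin{proof}
Let $0\le\eta\in C_c^\infty(D)$ and $\theta_\varepsilon:=\min(z_+/\varepsilon,1)$. Then $\eta\theta_\varepsilon\in H^1_0(D\setminus\Gamma)$. Testing with this function and using $\nabla z\cdot\nabla\theta_\varepsilon\ge0$, we get $\int\theta_\varepsilon\nabla z\cdot\nabla\eta\le\int F\eta\theta_\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

In particular $\Delta w\ge-1$ in $\R^n$, and therefore
\begin{equation}\label{E:submean}
w(x)\le\fint_{B(x,r)}w+r^2,\qquad x\in\R^n,\ r>0.
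\end{equation}

Our first main result is the following.

\begin{theorem}\label{T:main}
Let $f_1,f_2:\R^n\to[0,1]$ be measurable and $u_i:=Rf_i$. Then
\begin{equation}\label{E:BH}
\Big|\sqrt{u_1(x)u_2(y)}-\sqrt{u_1(y)u_2(x)}\Big|\le 1-e^{-|x-y|/2}\le\frac{|x-y|}2,\qquad x,y\in\Omega.
\end{equation}
\end{theorem}

\begin{remark}
Given $x\ne y$, let $\Gamma$ be the hyperplane bisecting the segment between them. Let $f_1$ and $f_2$ be the indicator functions of the half-spaces containing $x$ and $y$. Then $u_i=f_i\,(1-e^{-\dist(\cdot,\Gamma)})$, and the first inequality in \eqref{E:BH} is an equality.
\end{remark}

The local version is proved together with Theorem \ref{T:main} in Section \ref{S:twopoint}.

\begin{corollary}\label{C:local}
Let $B=B(0,1)$. Suppose that $u_1,u_2\in H^1_{\rm loc}(B)$ take values in $[0,1]$, are harmonic in $\Omega\cap B$ and vanish q.e.\ on $\Gamma\cap B$. Then
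\[\Big|\sqrt{u_1(x)u_2(y)}-\sqrt{u_1(y)u_2(x)}\Big|\le(8n+9)\,|x-y|,\qquad x,y\in\Omega\cap\tfrac12B.\]
\end{corollary}

We will use Theorem \ref{T:main} through the following estimates for quotients.

\begin{corollary}\label{C:ratio}
Let $f\in L^\infty(\R^n)$ and $q:=Rf/w$ in $\Omega$. Then
\begin{equation}\label{E:ratio}
|q(x)-q(y)|\le\|f\|_\infty\,\frac{|x-y|}{\sqrt{w(x)w(y)}},\qquad x,y\in\Omega.
\end{equation}
In particular $w|\nabla q|\le\|f\|_\infty$. If $0\le f\le1$, then
\begin{equation}\label{E:grad}
w^2|\nabla q|^2\le q(1-q)\quad\text{in $\Omega$}.
\end{equation}
\end{corollary}

\begin{proof}
Let $0\le f\le1$ and write $q=\sin^2\vartheta$ with $0\le\vartheta\le\frac\pi2$. For $f_1=f$ and $f_2=1-f$ the left-hand side of \eqref{E:BH} equals $\sqrt{w(x)w(y)}\,|\sin(\vartheta(x)-\vartheta(y))|$. Since $\sin^2s-\sin^2t=\sin(s-t)\sin(s+t)$, it follows that
\[|q(x)-q(y)|\le\frac{|x-y|}{2\sqrt{w(x)w(y)}}\,\sin(\vartheta(x)+\vartheta(y)).\]
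Letting $y\to x$ gives \eqref{E:grad}. If $|f|\le1$, we apply the last estimate to $(1+f)/2$ and obtain \eqref{E:ratio}.
\end{proof}

We turn to traces. For $f\in L^2(\R^n)+L^\infty(\R^n)$ the \emph{balayage} of $f$ onto $\Gamma$ is
\[\phi_f:=f-LRf\in H^{-1}_{\rm loc}(\R^n).\]
It is supported in $\Gamma$. By Lemma \ref{L:Kato} it is a nonnegative measure if $f\ge0$, so in general it is a signed measure with $|\phi_f|\le\phi_{|f|}$. We call
\[\omega:=\phi_1=1-w+\Delta w\]
the \emph{equilibrium measure} of $\Gamma$. For compact $\Gamma$ this is the usual equilibrium measure for the $H^1$-capacity, and $1-w$ is its potential.

Recall that $P$ is the orthogonal projection of $H^1$ onto $\wt H^1(\Omega)^\perp$. For $f\in L^2(\R^n)$ and $v\in H^1$ we have $(Rf,v)_{H^1}=(Rf,v-Pv)_{H^1}=\int f(v-Pv)$, and hence
\begin{equation}\label{E:duality}
\int\wt v\,d\phi_f=\langle\phi_f,v\rangle=\int f\,Pv.
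\end{equation}
By a \emph{partition of mesh size $h$} we mean an at most countable partition of $\Gamma$ into Borel sets of diameter at most $h$. Our second main result is the following.

\begin{theorem}\label{T:kernel}
There is a constant $C_n$, depending only on $n$, with the following property. Let $\Gamma\subset\R^n$ be closed, let $h>0$ and let $\pi$ be a partition of mesh size $h$. If $v\in H^1$ satisfies
\begin{equation}\label{E:means}
\int_E\wt v\,d\omega=0,\qquad E\in\pi,
\end{equation}
then
\[\|Pv\|_2\le C_n\,h^{1/2}\,\|v\|_{H^1}.\]
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] Letting $h\to0$ we recover \eqref{E:kernel} for $\mu=\omega$. This qualitative fact already follows from \eqref{E:duality} and the bound $|\phi_f|\le\|f\|_\infty\,\omega$.
\item[(ii)] Let $X_\pi$ be the space of all $v\in H^1$ satisfying \eqref{E:means}. Define $R_\pi f\in X_\pi$ by $(R_\pi f,v)_{H^1}=\int fv$, $v\in X_\pi$. Since $X_\pi=\wt H^1(\Omega)\oplus PX_\pi$, the number $\int f\,(R_\pi-R)f$ is the squared norm of the functional $v\mapsto\int fv$ on $PX_\pi$. Thus
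\[0\le R_\pi-R\le C_n^2\,h\quad\text{as operators on $L^2(\R^n)$}.\]
One constraint per cell therefore reproduces the Dirichlet condition on any closed set, up to an error $O(h)$ in the norm resolvent sense.
\end{enumerate}
\end{remark}

\section{Applications to the Dirichlet problem}\label{S:domains}

The next theorem says that, up to the order $\frac32$, all singularities of solutions are those of $w$.

\begin{theorem}\label{T:reg}
Let $f\in L^1(\R^n)\cap L^\infty(\R^n)$ and $u:=Rf$. Set $b:=\nabla u-\frac uw\nabla w$ in $\Omega$ and $b:=0$ on $\Gamma$. Then $b\in L^2(\R^n)$, $\|b\|_\infty\le\|f\|_\infty$ and
\begin{equation}\label{E:Nik}
\|b(\cdot+y)-b\|_2\le6\,\big(|y|\,\|f\|_1\|f\|_\infty\big)^{1/2},\qquad y\in\R^n.
\end{equation}
In particular, the components of $b$ belong to $H^s$ for all $s<\frac12$.
\end{theorem}

\begin{proof}
With $q=u/w$ we have $b=w\nabla q$, so the uniform bound is part of Corollary \ref{C:ratio}. After scaling and splitting $f=f_+-f_-$, it suffices to treat $0\le f\le1$ and to bound the left-hand side of \eqref{E:Nik} by $4(|y|\,\|f\|_1)^{1/2}$.

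We may also assume that $f$ is smooth and that $\Omega$ is bounded and smooth. Indeed, if we mollify $f$ and exhaust $\Omega$ by such sets, then the corresponding functions $u$ and $w$ converge in $C^1_{\rm loc}(\Omega)$. The fields $b$ then converge pointwise on $\R^n$, and Fatou's lemma applies. By Hopf's lemma we now have $q\in C^\infty(\overline\Omega)$, and $0\le q\le1$. The equations for $u$ and $w$ give
\begin{equation}\label{E:qeq}
w\Delta q+2\nabla w\cdot\nabla q=q-f.
\end{equation}

We need two integral estimates. By \eqref{E:qeq},
\[\Delta(wq^2)=wq^2+q^2-2fq+2w|\nabla q|^2\ge2w|\nabla q|^2-f^2.\]
As $wq^2$ is nonnegative and vanishes on $\partial\Omega$, the integral of the left-hand side over $\Omega$ is nonpositive. Hence
\begin{equation}\label{E:LP}
\int_\Omega w|\nabla q|^2\le\tfrac12\|f\|_1,
\end{equation}
which also bounds $\|b\|_2^2$. Next, let $t>0$ and define $\Psi$ by $\Psi(0)=0$ and $\Psi'(s)=\frac12\max(s,t)^{-2}$. Then $0\le\Psi\le1/t$, and in $\Omega$
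\[L\Psi(w)=\Psi(w)+\Psi'(w)(1-w)+\one_{\{w>t\}}w^{-3}|\nabla w|^2.\]
Since $\int_\Omega u\,L\Psi(w)=\int_\Omega f\,\Psi(w)$, this and \eqref{E:grad} yield
\begin{equation}\label{E:level}
\int_{\{w>t\}}|\nabla q|^2|\nabla w|^2\le\int_{\{w>t\}}u\,w^{-3}|\nabla w|^2\le\frac{\|f\|_1}t.
\end{equation}

Consider the compactly supported Lipschitz field $b^t:=(w-t)_+\nabla q$. We have $|b-b^t|^2\le tw|\nabla q|^2$, so that $\|b-b^t\|_2^2\le t\|f\|_1/2$ by \eqref{E:LP}. On $\{w>t\}$, using \eqref{E:qeq},
\[\dv b^t=\Big(\frac{2t}w-1\Big)\nabla w\cdot\nabla q+\Big(1-\frac tw\Big)(q-f),\qquad \partial_ib^t_j-\partial_jb^t_i=\partial_iw\,\partial_jq-\partial_jw\,\partial_iq.\]
On this set we also have $(q-f)^2\le q+f\le(u+f)/t$. By Plancherel's theorem, \eqref{E:level} and $\|u\|_1\le\|f\|_1$,
\[\|\nabla b^t\|_2^2=\|\dv b^t\|_2^2+\sum_{i<j}\|\partial_ib^t_j-\partial_jb^t_i\|_2^2\le2\int_{\{w>t\}}\big(|\nabla w|^2|\nabla q|^2+(q-f)^2\big)\le\frac{6\|f\|_1}t.\]
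Choosing $t=|y|$ we conclude that
\[\|b(\cdot+y)-b\|_2\le2\|b-b^t\|_2+|y|\,\|\nabla b^t\|_2\le(\sqrt2+\sqrt6)\,(|y|\,\|f\|_1)^{1/2}.\qedhere\]
\end{proof}

Let $S_h$ be the space of continuous functions on $\R^n$ that are polynomials of degree at most two in each variable on every cube of the grid $h\mathbb Z^n$. If $\Omega$ is bounded, then $wS_h$ is a finite dimensional subspace of $\wt H^1(\Omega)$, and the Galerkin approximation of $Rf$ from this space is the best approximation in $H^1$.

\begin{corollary}\label{C:FEM}
Let $\Omega$ be any bounded open set, $f\in L^\infty(\R^n)$ and $0<h\le1$. Then
\[\inf_{\chi\in S_h}\|Rf-w\chi\|_{H^1}\le C\,h^{1/2}\,|\Omega|^{1/2}\,\|f\|_\infty.\]
\end{corollary}

\begin{proof}
We may assume that $|f|\le\one_\Omega$. Let $u$, $q$, $b$ be as above and put $\mathcal E:=h^2\max(w,h)^{-2}|\nabla w|^2$. Testing $Lw=1$ with $2h^2\Psi(w)$, where $\Psi$ is as above with $t=h$, gives $\int\mathcal E\le2h|\Omega|$.

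Let $Q$ be the open cube of side $2h$ centered at a grid point, and let $Q'$ be the concentric cube of side $4h$. Write $N(v)^2:=\int_Q(|\nabla v|^2+h^{-2}v^2)$ and $b_Q:=\fint_Qb$. We claim that there is an affine function $\ell_Q$ such that
\begin{equation}\label{E:localFEM}
N(u-w\ell_Q)^2\le C\int_Q|b-b_Q|^2+C\int_{Q'}\mathcal E.
\end{equation}

Put $m:=\fint_{Q'}w$ and $M:=\sup_{Q'}w$. We may assume that $M>0$. Choose $y\in Q'$ with $w(y)\ge M/2$ and set $c:=q(y)$ and $z:=u-cw$. By \eqref{E:ratio} we have $|q-c|\le C\min(1,h/\sqrt{wM})$ on $Q\cap\Omega$. Since $\nabla z=b+(q-c)\nabla w$ in $\Omega$ and $\nabla z=0$ a.e.\ on $\Gamma$, it follows that
\[|\nabla z-b|^2\le C\mathcal E\ \text{ a.e.\ on $Q$},\qquad\fint_Q|z|\le Cm\theta,\quad\text{where }\theta:=\min\big(1,h/\sqrt{mM}\big).\]
Let $\ell$ be the $L^2(Q)$-projection of $z$ onto the affine functions. Then $|\ell|+h|\nabla\ell|\le Cm\theta$ on $Q$. The projection is bounded with respect to $N$ and fixes affine functions, so Poincar\'e's inequality gives
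\[N(z-\ell)^2\le C\int_Q|\nabla z-b_Q|^2\le C\int_Q\big(|b-b_Q|^2+\mathcal E\big).\]
Set $\ell_Q:=c+\ell/m$. Then $u-w\ell_Q=(z-\ell)-(w-m)\ell/m$, and $N((w-m)\ell/m)\le C\theta N(w-m)$. The $L^2$-Poincar\'e inequality on $Q$ and the $L^1$-Poincar\'e inequality on $Q'$ yield
\[N(w-m)^2\le C\int_Q|\nabla w|^2+Ch^n\Big(\fint_{Q'}|\nabla w|\Big)^2\le C\Big(1+\frac{mM}{h^2}\Big)\int_{Q'}\mathcal E\le\frac{C}{\theta^2}\int_{Q'}\mathcal E.\]
In the second step we used $|\nabla w|^2\le(1+w^2/h^2)\mathcal E$. For the first term we combined it with $\sup_Qw\le C(m+h)$, which follows from \eqref{E:submean}, and for the second with the Cauchy--Schwarz inequality and $\fint_{Q'}w^2\le mM$. This proves \eqref{E:localFEM}.

As in the partition of unity method \cite{MelenkBabuska96}, let $\psi_Q$ be the multilinear hat functions and set $\chi:=\sum_Q\psi_Q\ell_Q\in S_h$. By \eqref{E:localFEM} and \eqref{E:Nik},
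\[\|u-w\chi\|_{H^1}^2\le C\sum_QN(u-w\ell_Q)^2\le C\sup_{|y|\le2\sqrt n\,h}\|b(\cdot+y)-b\|_2^2+C\int\mathcal E\le Ch|\Omega|.\qedhere\]
\end{proof}

\section{The rate of convergence of Galerkin schemes}\label{S:Galerkin}

Let $H^{-1}_\Gamma$ be the space of elements of $H^{-1}$ supported in $\Gamma$. Given a Radon measure $\mu$ on $\Gamma$ and a partition $\pi$, let $W(\mu,\pi)\subset H^{-1}_\Gamma$ be the closed span of those restrictions $\mu|_E$, $E\in\pi$, that belong to $H^{-1}$. This is the piecewise constant trial space used in \cite{HCH,CCHRS}. Its approximation error is
\begin{equation}\label{E:err}
\err(\mu,\pi):=\sup_{\|f\|_2\le1}\dist_{H^{-1}}\big(\phi_f,W(\mu,\pi)\big)=\sup_{\|f\|_2\le1}\ \sup_v\,\langle\phi_f,v\rangle=\sup_v\|Pv\|_2,
\end{equation}
where $v$ ranges over the elements of the unit ball of $H^1$ annihilated by $W(\mu,\pi)$. The equalities follow from duality and \eqref{E:duality}. Theorem \ref{T:kernel} thus states that
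\begin{equation}\label{E:approx}
\err(\omega,\pi)\le C_nh^{1/2}\quad\text{for all partitions $\pi$ of mesh size $h$}.
\end{equation}

We apply this to sound-soft scattering, using complex scalars and bilinear pairings. Let $n\ge2$, $k>0$, and let $\Gamma\subset B(0,\varrho)$ be compact. Fix $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $B(0,\varrho)$, and let $\Phi$ be the outgoing fundamental solution of $-\Delta-k^2$. Define
\[A:H^{-1}_\Gamma\to\wt H^1(\Omega)^\perp,\qquad A\psi:=P\big(\chi(\Phi*\psi)\big).\]
If $\Omega$ is connected, then $A$ is invertible for every $k$. In general it is invertible unless $k^2$ is a Dirichlet eigenvalue of the union of the bounded components of $\Omega$. The scattered field is $\Phi*\phi$, where
\begin{equation}\label{E:IE}
A\phi=Pg
\end{equation}
and $-g\in C_c^\infty(\R^n)$ agrees with the incident field near $\Gamma$. For these facts see \cite{CCCGHM25} and \cite[Section 2]{CCHRS}. The Galerkin scheme asks for $\phi^\pi\in W(\omega,\pi)$ such that
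\begin{equation}\label{E:Gal}
\langle\psi,A\phi^\pi\rangle=\langle\psi,g\rangle,\qquad\psi\in W(\omega,\pi).
\end{equation}

\begin{corollary}\label{C:Helmholtz}
Let $\Gamma\subset B(0,\varrho)$ be any compact set for which $A$ is invertible, and let $\|A^{-1}\|\le M$. There are constants $h_0,C_0>0$, depending only on $n$, $k$, $\varrho$ and $M$, such that the following holds. For every partition $\pi$ of mesh size $h\le h_0$ and every $g\in H^2$, problem \eqref{E:Gal} has a unique solution, and
\[\|\phi-\phi^\pi\|_{H^{-1}}\le C_0\,h^{1/2}\|g\|_{H^2},\qquad|\langle\phi-\phi^\pi,g^*\rangle|\le C_0\,h\,\|g\|_{H^2}\|g^*\|_{H^2},\quad g^*\in H^2.\]
In particular, the scattered field at each point of $\Omega$ and the far-field pattern converge at the rate $h$.
\end{corollary}

\begin{proof}
In this proof constants may depend on $n$, $k$, $\varrho$ and $M$. For $\psi\in H^{-1}_\Gamma$ put $K\psi:=\chi\,((\Phi-G)*\psi)$. Since $L(\Phi-G)=(1+k^2)\Phi$, interior regularity gives $\|K\psi\|_{H^2}\le C\|\psi\|_{H^{-1}}$. The operator $L$ maps $\wt H^1(\Omega)^\perp$ unitarily onto $H^{-1}_\Gamma$, and $LPg=\phi_{Lg}$ for $g\in H^2$ by \eqref{E:duality}. As $P(\chi(G*\psi))=G*\psi$, we obtain
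\[LA=I+T,\qquad T\psi:=\phi_{LK\psi}.\]
Equation \eqref{E:IE} therefore says that $\phi=\phi_{L(g-K\phi)}$.

Let $\Pi$ be the orthogonal projection of $H^{-1}_\Gamma$ onto $W(\omega,\pi)$. By \eqref{E:approx},
\[\|(I-\Pi)T\|\le Ch^{1/2},\qquad\|(I-\Pi)\phi\|_{H^{-1}}\le Ch^{1/2}\|g\|_{H^2}.\]
For small $h$ the operator $I+\Pi T$ thus has an inverse of norm at most $2M$. Problem \eqref{E:Gal} is equivalent to $(I+\Pi T)\phi^\pi=\Pi(I+T)\phi$. It is therefore uniquely solvable, and $(I+\Pi T)(\phi-\phi^\pi)=(I-\Pi)\phi$. This gives the first estimate.

Let $\phi_*$ and $\phi_*^\pi$ be the solutions of \eqref{E:IE} and \eqref{E:Gal} with datum $g^*$. The symmetry of $\Phi$ and Galerkin orthogonality give $\langle\phi-\phi^\pi,g^*\rangle=\langle\phi_*-\phi_*^\pi,A(\phi-\phi^\pi)\rangle$, and the second estimate follows.
\end{proof}

The exponent in \eqref{E:approx} cannot be improved, and the choice of measure matters. Let $\pi_h$ be the partition of $\Gamma$ induced by the cubes $h(a+[0,1)^n)$, $a\in\mathbb Z^n$.

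\begin{theorem}\label{T:optimal}
Let $n\ge2$ and let $\varepsilon(h)>0$ satisfy $\varepsilon(h)\to0$ as $h\to0$.
\begin{enumerate}
\item[(i)] There are a compact set $\Gamma$ and a sequence $h_j\to0$ such that $\err(\mu,\pi_{h_j})\ge\varepsilon(h_j)\,h_j^{1/2}$ for all $j$ and all Radon measures $\mu$ on $\Gamma$.
\item[(ii)] There are a compact set $\Gamma$ and a sequence $h_j\to0$ such that the Lebesgue measure $\mu$ on $\Gamma$ satisfies the hypotheses of \cite[Theorem 2.1]{HCH}, and hence \eqref{E:kernel}, but $\err(\mu,\pi_{h_j})\ge\varepsilon(h_j)$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\Gamma=\{0\}\cup\bigcup_{j\ge1}\Gamma_j$. We describe $\Gamma_j$, writing $\rho=4^{-j}$ and $h=h_j=\rho/(4l)$, where $l$ is a large integer. By $c_\rho$ we denote positive constants that depend only on $n$ and $\rho$.

Suppose that an open cube $D$ of side $\rho$ is a component of $\Omega$, and let $f_D$ be its positive first Dirichlet eigenfunction, normalized in $L^2$ and extended by zero. Then $Rf_D$ is a multiple of $f_D$, and $\phi_{f_D}$ is the surface measure on $\partial D$ multiplied by $|\nabla Rf_D|$. This density is at least $c_\rho$ on the concentric half-size part of each face.

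(i) Let $I=(2\rho,3\rho)^{n-1}$ and
\[D_1=I\times(\tfrac h3-\rho,\tfrac h3),\qquad D_2=I\times(\tfrac{2h}3,\tfrac{2h}3+\rho),\qquad\Gamma_j=\partial D_1\cup\partial D_2.\]
Let $Q$ range over the $(\rho/2h)^{n-1}$ grid cubes in $[\frac94\rho,\frac{11}4\rho]^{n-1}\times[0,h]$. Fix $0\le\beta\in C_c^\infty(B(0,\frac16))$ with $\beta(0)>0$. For $i=1,2$ let $x_{Q,i}$ be the center of $Q\cap\{x_n=ih/3\}$. Given $\mu$, choose a unit vector $(a_{Q,1},a_{Q,2})$ such that
\[v_Q:=\sum_{i=1}^2a_{Q,i}\,\beta\Big(\frac{\cdot-x_{Q,i}}h\Big)\]
has $\mu$-integral zero. Since $v_Q$ is supported in the interior of $Q$, the functions $v_i:=\sum_Qa_{Q,i}v_Q$ are annihilated by $W(\mu,\pi_h)$. With $s_i:=\sum_Qa_{Q,i}^2$ we have
\[\|v_i\|_{H^1}^2\le Ch^{n-2}s_i,\qquad\langle\phi_{f_{D_i}},v_i\rangle\ge c_\rho h^{n-1}s_i,\qquad s_1+s_2=(\rho/2h)^{n-1}.\]
Now \eqref{E:err} gives $\err(\mu,\pi_h)\ge c_\rho h^{1/2}$. Choose $l$ so large that $\varepsilon(h)\le c_\rho$.

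(ii) Let $D=(2\rho,3\rho)^n$. Let $Q$ range over the grid cubes that are disjoint from $D$ and whose closures meet $\overline D$, and let $x_Q$ be their centers. For $0<a,t<h/8$ set
\[S:=[2\rho-t,3\rho+t]^n\setminus D,\qquad K_Q:=\overline{B(x_Q,a)},\qquad\Gamma_j:=S\cup\bigcup_QK_Q.\]
Points have zero capacity, so for small $a$ there are $\psi_Q\in C_c^\infty(B(x_Q,h/4))$ with $\psi_Q=1$ on $K_Q$ and $\sum_Q\|\psi_Q\|_{H^1}\le1$. Next choose $t$ so small that $s_Q:=|S\cap Q|/|K_Q|\le1$ for all $Q$. Let $\eta\in C_c^\infty((\rho,4\rho)^n)$ depend only on $\rho$ and equal one on $[\frac74\rho,\frac{13}4\rho]^n$. Then
\[v:=\eta-\sum_Q(1+s_Q)\psi_Q\]
has Lebesgue integral zero over each cell of $\pi_h$. Moreover $v=1$ near $\partial D$ and $\|v\|_{H^1}\le\|\eta\|_{H^1}+2$. Testing with $f_D$ in \eqref{E:err} gives $\err(\mu,\pi_h)\ge c_\rho$, and we choose $l$ as before. Finally, $\mu$ has support $\Gamma$, is dominated by Lebesgue measure, and has positive upper $n$-density at every point of $\Gamma\setminus\{0\}$. Hence \cite[Theorem 2.1]{HCH} applies with $\alpha=1$, $p=2$ and $d\equiv n$.
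\end{proof}

\section{A two-point maximum principle}\label{S:twopoint}

Theorem \ref{T:main} rests on the following sharp product estimate.

\begin{lemma}\label{L:product}
Let $z_1,z_2:\R^n\to[0,1]$ be measurable, with $z_1z_2=0$ a.e.\ and $Lz_i\le1$ in the sense of distributions. If $z_1$ is continuous at $x$ and $z_2$ is continuous at $y$, then
\[z_1(x)z_2(y)\le\big(1-e^{-|x-y|/2}\big)^2.\]
\end{lemma}

\begin{proof}
We first regularize. Since $z_i+|\cdot|^2/(2n)$ is subharmonic as a distribution, $z_i$ has an upper semicontinuous representative that is everywhere the limit of its ball averages. We pass to it, which does not change the values at points of continuity. If $z_i(\xi)>0$, then these two properties force the set $\{z_i>0\}$ to have density one at $\xi$. Hence $z_1z_2=0$ everywhere.

The function $\Lambda(\xi):=\sum_{j=1}^n\cosh\xi_j$ satisfies $L\Lambda=0$. Let $(\eta_\varepsilon)$ be a standard mollifier, fix $\delta>0$ and put
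\[\zeta_i:=z_i*\eta_\varepsilon-\delta\Lambda,\qquad K_i:=\{\zeta_i\ge0\}.\]
Then $\zeta_i$ is smooth, $\zeta_i<1$ and $L\zeta_i\le1$, and $K_i$ is a closed subset of the compact set $\{\delta\Lambda\le1\}$. For small $\varepsilon$ the sets $K_1$ and $K_2$ are disjoint. Otherwise common points would accumulate, as $\varepsilon\to0$, at a point where $z_1,z_2\ge\delta$ by upper semicontinuity. Set $p_i:=-\log(1-\zeta_i)$. The inequality $L\zeta_i\le1$ becomes
\begin{equation}\label{E:Riccati}
\Delta p_i\ge|\nabla p_i|^2-1.
\end{equation}

We claim that
\begin{equation}\label{E:claim}
4\,p_1(\xi_1)\,p_2(\xi_2)\le|\xi_1-\xi_2|^2,\qquad(\xi_1,\xi_2)\in K_1\times K_2.
\end{equation}
It suffices to check this at a point where $p_1(\xi_1)p_2(\xi_2)/|\xi_1-\xi_2|^2$ attains its maximum over $K_1\times K_2$, and we may assume that this maximum is positive. Such a point is an interior local maximum of
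\[\Theta(\xi_1,\xi_2):=\log p_1(\xi_1)+\log p_2(\xi_2)-2\log|\xi_1-\xi_2|.\]
Write $t=|\xi_1-\xi_2|$ and $e=(\xi_1-\xi_2)/t$, and evaluate $p_i$ at $\xi_i$. From $\nabla\Theta=0$ we get $|\nabla p_i|=2p_i/t$. Complete $e$ to an orthonormal basis $e,e_2,\dots,e_n$ and add the second derivatives of $\Theta$ along $(e,-e),(e_2,e_2),\dots,(e_n,e_n)$. The last term of $\Theta$ contributes $8/t^2$ along the first of these vectors and nothing along the others. Thus
\[0\ge\Delta\log p_1+\Delta\log p_2+\frac8{t^2}=\frac{\Delta p_1}{p_1}+\frac{\Delta p_2}{p_2}\ge(p_1+p_2)\Big(\frac4{t^2}-\frac1{p_1p_2}\Big),\]
where the last step uses \eqref{E:Riccati}. This proves \eqref{E:claim}.

The function $s\mapsto\log(1-\exp(-e^s))$ is concave, because its derivative is $\tau/(e^\tau-1)$ with $\tau=e^s$. If $\zeta_1(x)$ and $\zeta_2(y)$ are positive, this and \eqref{E:claim} give
\[\zeta_1(x)\zeta_2(y)=\big(1-e^{-p_1(x)}\big)\big(1-e^{-p_2(y)}\big)\le\big(1-e^{-\sqrt{p_1(x)p_2(y)}}\big)^2\le\big(1-e^{-|x-y|/2}\big)^2.\]
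Let first $\varepsilon\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} and Corollary \ref{C:local}]
For $c>0$ set
\[z_1:=(u_1-cu_2)_+,\qquad z_2:=(u_2-u_1/c)_+.\]
These functions take values in $[0,1]$, and $z_1z_2=0$. By symmetry we may assume that $u_1(x)u_2(y)>u_1(y)u_2(x)$. Then
\begin{equation}\label{E:optimize}
\Big(\sqrt{u_1(x)u_2(y)}-\sqrt{u_1(y)u_2(x)}\Big)^2\le\sup_{c>0}z_1(x)z_2(y).
\end{equation}
Indeed, if all four values are positive, the left-hand side equals $z_1(x)z_2(y)$ for $c^2=\frac{u_1(x)u_1(y)}{u_2(x)u_2(y)}$. If $u_1(y)=0$ we let $c\to0$, and if $u_2(x)=0$ we let $c\to\infty$.

In the situation of the theorem, Lemma \ref{L:Kato} gives $Lz_i\le f_i\le1$ in $\R^n$, and the $z_i$ are continuous in $\Omega$. Hence \eqref{E:BH} follows from \eqref{E:optimize} and Lemma \ref{L:product}.

In the situation of the corollary, Lemma \ref{L:Kato} shows that the $z_i$ are subharmonic in $B$. The convex function $\beta(\xi):=(4|\xi|-2)_+^2$ vanishes on $\frac12B$, is at least one outside $\frac34B$, and satisfies $\Delta\beta\le16(n+1)$ in $B$. The function $(z_i-\beta)_+=\max(z_i,\beta)-\beta$, extended by zero, therefore satisfies $L(z_i-\beta)_+\le16n+17$ in $\R^n$. Applying Lemma \ref{L:product} to $(z_i-\beta)_+/(16n+17)$ gives $z_1(x)z_2(y)\le(8n+9)^2|x-y|^2$, and \eqref{E:optimize} completes the proof.
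\end{proof}

\section{Local capacitary inequalities}\label{S:cap}

This section prepares the proof of Theorem \ref{T:kernel} and uses only classical potential theory. For a ball $D$ and $\sigma\in H^{-1}(D)$, let $\mathcal G_D\sigma\in H^1_0(D)$ solve $-\Delta\mathcal G_D\sigma=\sigma$ in $D$, and write $\|\sigma\|_D:=\|\nabla\mathcal G_D\sigma\|_2$. The operator $\mathcal G_D$ preserves positivity. For a ball $B$ of radius $r$ we set
\[\cp(B):=\min\big\{\|\nabla\varphi\|_2^2:\ \varphi\in H^1_0(2B),\ \wt\varphi=1\text{ q.e.\ on }\Gamma\cap B\big\},\qquad m(B):=\fint_Bw+r^2,\]
and we denote the minimizer by $e_B$. By \eqref{E:submean},
\begin{equation}\label{E:supw}
\sup_Bw\le2^nm(2B).
\end{equation}
Let $\eta_B\in C_c^\infty(2B)$ be a standard cutoff function with $\eta_B=1$ on $B$. By Poincar\'e's inequality, for $\lambda\ge1$ and $\varphi\in H^1_0(3\lambda B)$,
\begin{equation}\label{E:cutoff}
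\|\nabla(\eta_B\varphi)\|_2\le C\lambda\|\nabla\varphi\|_2,\qquad\text{and hence}\qquad\cp(B)\le C\lambda^2\cp(\lambda B).
\end{equation}

We first bound from above the charge that a solution induces on $\Gamma$.

\begin{lemma}\label{L:upper}
Let $B$ be a ball of radius $r$ and $F\in L^2(3B)$. Suppose that $z\in H^1(3B)$ vanishes q.e.\ on $\Gamma\cap3B$ and that $-\Delta z=F$ in $3B\setminus\Gamma$. Then $\nu:=\Delta z+F$ is a measure on $2B$, and for all $\varphi\in H^1_0(2B)$,
\[\int_{\Gamma\cap B}|\wt\varphi|\,d|\nu|\le C\Big(\cp(B)\fint_{3B}z^2+r^2\int_{3B}F^2\Big)^{1/2}\|\nabla\varphi\|_2.\]
\end{lemma}

\begin{proof}
Choose a concentric ball $D$ between $2B$ and $3B$ with $\fint_{\partial D}|z|\le C\fint_{3B}|z|$. Let $Z\in|z|+H^1_0(D\setminus\Gamma)$ solve $-\Delta Z=|F|$ in $D\setminus\Gamma$. The functions $Z\pm z$ are supersolutions in $D\setminus\Gamma$. Their negative parts are dominated by $(Z-|z|)_-$ and so belong to $H^1_0(D\setminus\Gamma)$. Hence $Z\pm z\ge0$. Put $\sigma:=\Delta Z+|F|\in H^{-1}(D)$. Lemma \ref{L:Kato}, applied to $Z\pm z$, gives $\sigma\pm\nu\ge0$ in $D$. Thus $\nu$ is a measure and $|\nu|\le\sigma$.

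Let $H\in|z|+H^1_0(D)$ be harmonic in $D$. Then $\sup_BH\le C\fint_{3B}|z|$ by the Poisson formula, and
\[\mathcal G_D\sigma=H-Z+\mathcal G_D|F|\le H+\mathcal G_D|F|.\]
Let $\sigma_0:=\sigma|_{\Gamma\cap B}$. Its total mass is $\langle\sigma_0,e_B\rangle\le\cp(B)^{1/2}\|\sigma_0\|_D$. Therefore
\[\|\sigma_0\|_D^2\le\langle\sigma_0,\mathcal G_D\sigma\rangle\le\Big(\cp(B)^{1/2}\sup_BH+Cr\|F\|_{L^2(D)}\Big)\|\sigma_0\|_D.\]
Since $\int|\wt\varphi|\,d\sigma_0\le\|\sigma_0\|_D\|\nabla\varphi\|_2$, the result follows.
\end{proof}

For nonnegative solutions there is a bound in the other direction.

\begin{lemma}\label{L:lower}
Let $B$ be a ball of radius $r\le1$.
\begin{enumerate}
\item[(i)] If $0\le F\in L^\infty(\R^n)$ and $U=RF$, then $\cp(B)\fint_BU\le C\big(\phi_F(3B)+\int_{3B}U\big)$.
\item[(ii)] We have $\cp(B)\,m(B)\le C\omega(3B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) let $\sigma:=\phi_F+U=\Delta U+F$. In case (ii) let $U:=w$ and $\sigma:=\omega$. In both cases $\sigma\ge0$ and $\sigma\ge\Delta U$, so that $V:=U+\mathcal G_{3B}\sigma$ is nonnegative and superharmonic in $3B$. Averaging over balls of radius $2r$ shows that $V\ge a:=2^{-n}\fint_BV$ in $B$. As $U$ vanishes q.e.\ on $\Gamma$, the function $\varphi:=\min(\mathcal G_{3B}\sigma,a)$ equals $a$ q.e.\ on $\Gamma\cap B$. By \eqref{E:cutoff},
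\[a^2\cp(B)\le C\|\nabla\varphi\|_2^2=C\langle\sigma,\varphi\rangle\le Ca\,\sigma(3B).\]
Hence $\cp(B)\fint_BV\le C\sigma(3B)$. Since $V\ge U$, this proves (i).

In case (ii) we have $-\Delta V=1-w$, so that also $V\ge\mathcal G_{3B}(1-w)$. As $\mathcal G_{3B}\one_B\ge r^2/C$ on $B$, this gives $r^2\fint_B(1-w)\le C\fint_BV$. Together with $V\ge w$ and $r\le1$ we obtain $m(B)\le C\fint_BV$, and (ii) follows.
\end{proof}

On balls where $m$ is doubling, the conditions \eqref{E:means} give a Poincar\'e inequality for the trace.

\begin{lemma}\label{L:Poincare}
Let $\pi$ have mesh size $h$ and let $v\in H^1$ satisfy \eqref{E:means}. Let $B$ be a ball of radius $r\in[h,1]$ with $m(10B)\le K\,m(B)$, where $K\ge1$. Then there is some $\varphi\in H^1_0(2B)$ such that $\wt\varphi=\wt v$ q.e.\ on $\Gamma\cap B$ and
\[\|\nabla\varphi\|_2^2\le CK\int_{5B}|\nabla v|^2.\]
\end{lemma}

\begin{proof}
Put $D:=5B$ and $a:=\fint_Dv$. Let $S$ be the union of the cells that meet $3B$, so that $\Gamma\cap3B\subset S\subset4B$, and set $\sigma:=\omega|_S$. If $H\in w+H^1_0(D)$ is harmonic in $D$, then by \eqref{E:supw}
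\[\mathcal G_D\sigma\le\mathcal G_D\omega=H-w+\mathcal G_D(1-w)\le\sup_Dw+Cr^2\le Cm(10B).\]
Hence $\|\sigma\|_D^2\le Cm(10B)\,\omega(S)$. Let $\eta\in C_c^\infty(D)$ be a standard cutoff function equal to one on $4B$. Since $\int\wt v\,d\sigma=0$, Poincar\'e's inequality gives
\[a^2\omega(S)^2=\langle\sigma,\eta(v-a)\rangle^2\le Cm(10B)\,\omega(S)\int_D|\nabla v|^2.\]
Together with Lemma \ref{L:lower} (ii) this yields
\[a^2\cp(B)\le\frac{Ca^2\omega(S)}{m(B)}\le CK\int_D|\nabla v|^2.\]
Thus $\varphi:=\eta_B(v-a)+a\,e_B$ has the required properties.
\end{proof}

\section{Doubling radii and cell averages}\label{S:proof}

We now use Theorem \ref{T:main} to approximate a solution locally by a multiple of $w$. The approximation improves where $w$ is small compared with its average, and this gain will compensate for the lack of doubling.

\begin{lemma}\label{L:osc}
Let $f\in L^\infty(\R^n)$, $u=Rf$ and $U=R(f^2)$. Let $B$ be a ball of radius $r\le1$, let $0<\tau\le1$ and put $\delta:=r\sqrt\tau$. Then there is some $c\in\R$ such that $r^2c^2\le3\delta\fint_BU$ and
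\[|u(x)-cw(x)|^2\le C\delta\Big(U(x)+\fint_BU\Big)\quad\text{for all $x\in B$ with $w(x)\le2^n\tau\,m(B)$}.\]
\end{lemma}

\begin{proof}
Only points $x\in\Omega$ need to be considered. For these, $\rho_x:=G_\Omega(x,\cdot)/w(x)$ is a probability density, and
\[q(x):=\frac{u(x)}{w(x)}=\int f\rho_x,\qquad\gamma(x):=\frac{U(x)}{w(x)}=\int f^2\rho_x.\]
Since \eqref{E:ratio} holds for all bounded data, we have $\|\rho_x-\rho_y\|_1\le|x-y|/\sqrt{w(x)w(y)}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{E:CS}
q^2\le\gamma,\qquad|q(x)-q(y)|^2\le\frac{|x-y|}{\sqrt{w(x)w(y)}}\,\big(\gamma(x)+\gamma(y)\big).
\end{equation}

If $m(B)\le2r/\sqrt\tau$, we take $c=0$. At the points in question we then have $u^2\le wU\le2^{n+1}\delta U$.

Now suppose that $m(B)>2r/\sqrt\tau$, and write $\bar w$ and $\bar U$ for the averages over $B$. Then $m(B)>2r^2$, so that $\bar w>m(B)/2>r/\sqrt\tau$. Consider the probability measure on $B$ with density proportional to $w$. It gives mass at most $\frac12$ to $\{w<\bar w/2\}$ and, by Markov's inequality, mass at most $\frac13$ to $\{\gamma>3\bar U/\bar w\}$. Choose $y\in B\cap\Omega$ outside both sets and put $c:=q(y)$. Then $c^2\le3\bar U/\bar w\le3\bar U\sqrt\tau/r$, which is the first assertion. At the points in question we have $w(x)\le2^{n+1}\tau\bar w$, and \eqref{E:CS} gives
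\[|u(x)-cw(x)|^2\le2r\Big(\frac{w(x)}{w(y)}\Big)^{1/2}\big(U(x)+w(x)\gamma(y)\big)\le Cr\sqrt\tau\,\big(U(x)+\bar U\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:kernel}]
Since $\|Pv\|_2\le\|v\|_{H^1}$, we may assume that $h\le1/144$. By \eqref{E:duality} and density it suffices to show that
\begin{equation}\label{E:goal}
\Big|\int\wt v\,d\phi_f\Big|\le Ch^{1/2}\|f\|_2\|\nabla v\|_2,\qquad f\in L^2(\R^n)\cap L^\infty(\R^n).
\end{equation}
Let $u=Rf$ and $U=R(f^2)$, and consider the nonnegative measure
\[\Sigma:=\phi_{f^2}+(U+f^2)\,dx=\Delta U+2f^2.\]
As $U\in L^1(\R^n)$, testing with dilates of a cutoff function shows that $\Sigma(\R^n)=2\|f\|_2^2$.

Let $(x_i)$ enumerate the lattice $n^{-1/2}h\,\mathbb Z^n$, so that the balls $B(x_i,h)$ cover $\R^n$. Assign each cell of $\pi$ to one index $i$ for which it meets $B(x_i,h)$, and let $E_i$ be the union of the cells assigned to $i$. The sets $E_i$ partition $\Gamma$, and
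\begin{equation}\label{E:Ei}
E_i\subset B(x_i,2h),\qquad\int_{E_i}\wt v\,d\omega=0.
\end{equation}

\emph{Step 1: Choice of a doubling ball.} Fix $i$ and put $B:=B(x_i,2h)$ and $N:=6n+14$. Let $\lambda=\lambda_i$ be the smallest of the numbers $1,10,10^2,\dots$ such that
\[m(60\lambda B)\le10^Nm(6\lambda B).\]
It exists because $m(6\lambda B)$ is positive and grows at most quadratically in $\lambda$. Set $B^*=B_i^*:=6\lambda B$, a ball of radius $12\lambda h$. By minimality,
\begin{equation}\label{E:growth}
144h^2\lambda^N\le\lambda^Nm(6B)\le m(B^*)\le1+144h^2\lambda^2.
\end{equation}
For $\lambda\ge10$ this implies $h^2\lambda^N\le1$, which is trivially true for $\lambda=1$ as well. In particular $\lambda\le h^{-1/2}$, so the radius of $B^*$ is at most one.

Apply Lemma \ref{L:Poincare} to $B^*$ with $K=10^N$ and multiply the resulting function by $\eta_B$. By \eqref{E:cutoff} we obtain $\varphi\in H^1_0(2B)$ with
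\begin{equation}\label{E:phi}
\wt\varphi=\wt v\ \text{ q.e.\ on $\Gamma\cap B$},\qquad\|\nabla\varphi\|_2\le C\lambda\|\nabla v\|_{L^2(5B^*)}.
\end{equation}

\emph{Step 2: The local estimate.} By \eqref{E:supw} and \eqref{E:growth} we have $w\le2^n\lambda^{-N}m(B^*)$ on $3B$. We apply Lemma \ref{L:osc} to $B^*$ with $\tau=\lambda^{-N}$, so that
\[\delta=12h\lambda^{1-N/2}\ge h^2.\]
This gives a constant $c$ such that $z:=u-cw$ satisfies
\[\int_{3B}z^2\le C\delta\int_{B^*}U,\qquad h^2c^2\,|3B|\le C\delta\int_{B^*}U.\]
Put $F:=f-c-z$. Then $-\Delta z=F$ in $\Omega$ and $\Delta z+F=\phi_f-c\,\omega$ in $\R^n$. The last two estimates and $h^2\le\delta$ show that
\[h^2\int_{3B}F^2\le C\delta\,\Sigma(B^*).\]
Moreover, by \eqref{E:cutoff} and Lemma \ref{L:lower} (i),
\[\cp(B)\fint_{3B}z^2\le C\delta\lambda^{n+2}\cp(B^*)\fint_{B^*}U\le C\delta\lambda^{n+2}\,\Sigma(3B^*).\]
Using \eqref{E:Ei}, \eqref{E:phi} and Lemma \ref{L:upper}, we conclude that
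\[\Big|\int_{E_i}\wt v\,d\phi_f\Big|=\Big|\int_{E_i}\wt\varphi\,d(\phi_f-c\,\omega)\Big|\le C\big(\delta\lambda^{n+4}\,\Sigma(3B^*)\big)^{1/2}\|\nabla v\|_{L^2(5B^*)}.\]
By the choice of $N$ we have $\delta\lambda^{n+4}=12h\lambda^{-2n-2}$. Hence
\begin{equation}\label{E:cell}
\Big|\int_{E_i}\wt v\,d\phi_f\Big|\le Ch^{1/2}\lambda_i^{-n-1}\,\Sigma(5B_i^*)^{1/2}\,\|\nabla v\|_{L^2(5B_i^*)}.
\end{equation}

\emph{Step 3: Summation.} We have $\wt v\in L^1(|\phi_f|)$, because $|\phi_f|\le\phi_{|f|}\in H^{-1}$. The integral in \eqref{E:goal} is therefore the sum of the integrals over the $E_i$. For fixed $j$, each point of $\R^n$ lies in at most $C\,10^{jn}$ of the balls $5B_i^*$ with $\lambda_i=10^j$. By \eqref{E:cell} and the Cauchy--Schwarz inequality,
\[\Big|\int\wt v\,d\phi_f\Big|\le Ch^{1/2}\sum_{j=0}^\infty10^{-j(n+1)}\,10^{jn}\,\Sigma(\R^n)^{1/2}\|\nabla v\|_2\le Ch^{1/2}\|f\|_2\|\nabla v\|_2.\]
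This is \eqref{E:goal}.
\end{proof}

\end{document}
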